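\documentclass{article}

\usepackage{enumerate, amsthm, amsmath, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}
\newtheorem*{conjecture}{Conjecture}

\begin{document}

\title{The number of points in a maximal intersecting family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H os and Lov\'asz asked for the largest number $N(k)$ of points in a maximal intersecting family of $k$-element sets. We prove that $N(k)=\left(\frac12+o(1)\right)\binom{2k-2}{k-1}$, so their example from 1975 is asymptotically optimal. The previous upper bound was three times as large. We also determine asymptotically the largest number of points in a Bollob\'as set-pair system whose two set sizes have the same order of magnitude. The answer agrees with a conjecture of Tuza.
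\end{abstract}

\section{Introduction}

\begin{definition}
A family $\mathcal F$ of $k$-element sets is {\it intersecting} if any two of its members meet. It is {\it maximal} if, in addition, every $k$-element set that meets all members of $\mathcal F$ belongs to $\mathcal F$. (No ground set is fixed.) The {\it points} of $\mathcal F$ are the elements of its members. Let $N(k)$ be the largest number of points of a maximal intersecting family of $k$-element sets.
\end{definition}

\begin{definition}
A {\it pair} $(A,B)$ consists of two disjoint finite sets, and its {\it points} are the elements of $A\cup B$. The pairs $(A_i,B_i)$, $i\in I$, form a {\it set-pair system} if $A_i\cap B_j\neq\emptyset$ whenever $i\neq j$. Let $n(a,b)$ be the largest total number of points of a set-pair system with $|A_i|\leq a$ and $|B_i|\leq b$ for all $i$.
\end{definition}

Erd\H os and Lov\'asz \cite{el} showed that $N(k)$ is finite and raised the problem of determining or estimating it. Tuza \cite{tuza} introduced $n(a,b)$ as a common tool for this and other problems on critical hypergraphs. We find the asymptotic value of $N(k)$, and that of $n(a,b)$ when $a/b$ is bounded. Since $n(a,b)=n(b,a)$, we assume that $a\geq b$.

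\begin{notation}
For $\frac12\leq p<1$ let
\begin{equation}
\gamma(p)=\max\{mp^m ~\big|~ m=1,2,\dots\}.
\end{equation}
\end{notation}

\begin{theorem}\label{mainthm}
\begin{equation}
\lim_{k\to\infty}\frac{N(k)}{\binom{2k-2}{k-1}}=\frac12.
\end{equation}
\end{theorem}

\begin{theorem}\label{pairthm}
Let $C\geq 1$ be fixed. If $b\to\infty$ and $b\leq a\leq Cb$, then
\begin{equation}
n(a,b)=\left(\gamma\left(\frac{a}{a+b}\right)+o(1)\right)\binom{a+b}{a}.
\end{equation}
In particular, $n(a,a)=\left(\frac12+o(1)\right)\binom{2a}{a}$.
\end{theorem}

The new part of both statements is the upper bound (Theorems \ref{upperpair} and \ref{uppermif}). The matching examples are known, and Section 3 recalls them. Section 4 contains applications to $\tau$-critical hypergraphs and to monotone Boolean functions.

\begin{remark}
Our results are asymptotic. They do not give the exact value of $N(k)$ or $n(a,b)$.
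\end{remark}

Erd\H os and Lov\'asz \cite{el} proved $N(k)\geq 2k-2+\frac12\binom{2k-2}{k-1}$, and their upper bound was larger by a factor of order $k$. Tuza \cite{tuza} brought this factor down to $4+o(1)$, and Majumder \cite{maj} reduced it to $3+o(1)$. As far as we know, this was the best bound. Theorem \ref{mainthm} replaces the factor by $1+o(1)$.

For set-pair systems Tuza \cite{tuza} showed that $n(a,b)$ lies between $\frac14\binom{a+b+1}{b+1}$ and $\binom{a+b+1}{b+1}$. He conjectured (see \cite{maj}) that for $a\geq b+2$
\begin{equation}\label{tuzaconj}
n(a,b)=m\binom{a+b-m}{b}+a+b-m,\qquad\text{where } m=\left\lceil\frac{a}{b+1}\right\rceil.
\end{equation}
Theorem \ref{pairthm} confirms this asymptotically for bounded $a/b$. Majumder observed that (\ref{tuzaconj}) would turn his factor $3$ into $2$. Reaching the factor $1$ takes a further argument, which lets us count every point twice.

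Our method comes from the work of Katona and Nagy \cite{kn} on incomparable copies of a poset in the Boolean lattice (see also Dove and Griggs \cite{dg}). They enlarge every copy to its convex hull and count the maximal chains through the hulls. The count is sharp because few chains pass through two members of a small family. A set-pair system is a family of incomparable intervals of a Boolean lattice. We enlarge each interval to a hull by setting free those of its points that occur in few pairs. A hull is then comparable with few other hulls, and Lemma \ref{twolemma}, our substitute for the chain lemma of \cite{kn}, shows that a chain rarely meets two hulls unless they agree on all common points. What a single chain sees is therefore a set-pair system on the rare points. We bound it in Lemma \ref{locallemma}, with the help of Tuza's procedure of repeatedly passing to a minimal cover \cite{tuza}.

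\section{The upper bound}

In this section $C$ is fixed, $b\leq a\leq Cb$, and $b$ is large enough. The constants hidden in $O(\cdot)$ depend only on $C$.

\begin{notation}
Let $d=a+b$, $p=a/d$, $q=b/d$ and $M=\binom{d}{a}$. We also need the parameters
\begin{equation}
s=\lceil(\ln d)^2\rceil,\qquad D=d^{1/6},\qquad r=d^{1/2},\qquad \varepsilon=d^{-1/7}.
\end{equation}
Note that $s^2/D=O(\varepsilon)$, $(sD)^2/r=O(\varepsilon)$ and $\gamma(p)=O(1)$.
\end{notation}

Let $X$ be a finite set containing all points under discussion. A pair $H=(A,B)$ stands for the interval $\{Y ~|~ A\subseteq Y\subseteq X\setminus B\}$. The pairs $(A,B)$ and $(A',B')$ are called {\it incomparable} if $A\cap B'\neq\emptyset$ and $A'\cap B\neq\emptyset$, and {\it comparable} otherwise. Incomparability means that no set of either interval contains a set of the other.

Take a uniformly random ordering of $X$. Its initial segments form a maximal chain. Let $E(H)$ be the event that this chain meets the interval of $H$, that is, all of $A$ precedes all of $B$. Then
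\begin{equation}
\Pr(E(H))=\binom{|A|+|B|}{|A|}^{-1}.
\end{equation}
The events of two incomparable pairs exclude each other. This is the standard proof of the inequality of Bollob\'as \cite{B}: every set-pair system satisfies
\begin{equation}\label{boll}
\sum_{i\in I}\binom{|A_i|+|B_i|}{|A_i|}^{-1}\leq 1.
\end{equation}

If $x,y\geq0$ and $x+y\leq 2s$, then $\binom{d-x-y}{a-x}\leq Ma^xb^y/(d-2s)^{x+y}$. Hence every pair $H=(A,B)$ with $|A|\leq a-x$ and $|B|\leq b-y$ satisfies
\begin{equation}\label{weight}
p^xq^y\Pr(E(H))\geq\frac{(1-2s/d)^{2s}}{M}\geq\frac{1-O(\varepsilon)}{M}.
\end{equation}

\begin{definition}
The pair $H'=(A',B')$ is {\it close} to the pair $H=(A,B)$ if
\begin{equation}
A\cap B'=A'\cap B=\emptyset,\qquad |A'\setminus A|<r,\qquad |B'\setminus B|<r.
\end{equation}
\end{definition}

\begin{lemma}\label{twolemma}
Let $H=(A,B)$ and $H'=(A',B')$ be pairs, where all four sets have size between $b/2$ and $d$. If $H'$ is not close to $H$, then
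\begin{equation}
\Pr(E(H')\mid E(H))=O(1/r).
\end{equation}
\end{lemma}

\begin{proof}
First suppose that $Z=A'\setminus(A\cup B)$ has at least $r$ elements. The set $Y=A\cup B\cup B'$ is disjoint from $Z$. Let $\xi$ be the number of elements of $Y$ that come after all elements of $Z$. This variable is independent of the order induced on $Y$, so it is independent of $E(H)$. Its expectation is $|Y|/(|Z|+1)\leq 3d/r$. The event $E(H')$ implies $\xi\geq|B'|\geq b/2$. By Markov's inequality the conditional probability is at most $6d/(br)=O(1/r)$. The case $|B'\setminus(A\cup B)|\geq r$ follows by reversing the ordering.

Now suppose that both $A'$ and $B'$ have fewer than $r$ elements outside $A\cup B$. As $H'$ is not close to $H$, one of $A'\cap B$ and $A\cap B'$ is nonempty. If both are, the probability is $0$. So by symmetry we may assume that there is an $x\in A'\cap B$ and that $A\cap B'=\emptyset$. Then $|B\cap B'|>b/2-r$. The event $E(H')$ requires $x$ to precede all of $B\cap B'$. Given $E(H)$, the order induced on $B$ is uniform, so this has conditional probability at most $1/(b/2-r)=O(1/r)$.
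\end{proof}

The next lemma distributes the points among the pairs. It is the source of the constant $\gamma(p)$.

\begin{lemma}\label{locallemma}
Let $(A_i,B_i)$, $i\in I$, be a finite set-pair system and let $W$ be a set. Let $W_0$ be the set of points of the system that lie in $W$, and put $u_i=p^{|A_i\cap W|}q^{|B_i\cap W|}$. Then there are integers $\ell_i\geq0$ with $\sum_{i\in I}\ell_i=|W_0|$ such that
\begin{equation}\label{local}
\sum_{i\in K}\ell_iu_i\leq\gamma(p)
\end{equation}
for every $K\subseteq I$ for which the traces $(A_i\cap W,B_i\cap W)$, $i\in K$, form a set-pair system.
\end{lemma}

\begin{proof}
Write $\gamma=\gamma(p)$. We first show that
\begin{equation}\label{binom}
\binom{x+y}{y}p^xq^y\leq\frac qp\,\gamma\qquad\text{for all } x\geq0,~y\geq1.
\end{equation}
The left side is the probability of exactly $y$ successes in $x+y$ independent trials with success probability $q$. Condition on the time of success number $y-1$ (this time is $0$ if $y=1$). If $m$ trials remain, exactly one of them has to succeed, and this has probability $mqp^{m-1}\leq q\gamma/p$.

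Let $I_0=I$. For $j=1,2,\dots$ we do the following, as long as $W_{j-1}\neq\emptyset$. Choose a minimal $I_j\subseteq I_{j-1}$ whose pairs cover $W_{j-1}$. By minimality, each pair $i\in I_j$ has a point $w_{i,j}\in W_{j-1}$ that is not a point of any other pair of $I_j$. Remove these $|I_j|$ points from $W_{j-1}$ to get $W_j$. Let $\ell_i$ be the number of indices $j\geq 1$ with $i\in I_j$. Then $\sum\ell_i=|W_0|$, and the trace of pair $i$ has at least $\ell_i$ points.

In (\ref{local}) we may assume that $K\neq\emptyset$ and that $\ell_i\geq1$ for all $i\in K$. If $K=\{i\}$, then $q\leq p$ gives $\ell_iu_i\leq\ell_ip^{\ell_i}\leq\gamma$. So let $|K|\geq2$. Put $K_j=K\cap I_j$, and let $t\geq 1$ be the last index with $|K_t|\geq2$. The left side of (\ref{local}) equals $\sum_{j\geq1}\sum_{i\in K_j}u_i$.

Let $1\leq j\leq t$. For each $i\in K_j$ delete $w_{i,1},\dots,w_{i,j}$ from the trace of pair $i$, and let $x_i,y_i$ be the sizes of the two remaining sets. The deleted points belong to no other pair of $I_j$, so the reduced traces still form a set-pair system. It has at least two pairs, hence $y_i\geq1$. By (\ref{binom}) and (\ref{boll}),
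\begin{equation}
\sum_{i\in K_j}u_i\leq p^j\sum_{i\in K_j}p^{x_i}q^{y_i}\leq p^j\,\frac qp\,\gamma\sum_{i\in K_j}\binom{x_i+y_i}{y_i}^{-1}\leq qp^{j-1}\gamma.
\end{equation}
Together, the indices $j\leq t$ contribute at most $(1-p^t)\gamma$.

At most one $i\in K$ has $\ell_i>t$. If there is such an $i$, the indices $j>t$ contribute
\begin{equation}
(\ell_i-t)u_i\leq p^t(\ell_i-t)p^{\ell_i-t}\leq p^t\gamma.
\end{equation}
The two contributions add up to at most $\gamma$.
\end{proof}

\begin{definition}
The {\it hull} of the pair $(A,B)$ with respect to a set $W$ is the pair $(A\setminus W,B\setminus W)$.
\end{definition}

The interval of the hull consists of all sets that agree outside $W$ with a set of the original interval. We now count the chains through the hulls. For Theorem \ref{mainthm} we have to do this for several systems at once.

\begin{lemma}\label{countlemma}
Let $(A_i,B_i)$, $i\in J$, be finitely many pairs with $|A_i|\leq a$ and $|B_i|\leq b$. Suppose that $J$ is divided into classes, each of which is a set-pair system. Let $H_i$ be the hull of $(A_i,B_i)$ with respect to a set $W$. Assume the following.
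\begin{enumerate}[(i)]
\item Each pair has at most $2s$ points in $W$, and both sets of each hull have at least $b/2$ elements.
\item For each $i$ there are at most $(sD)^2$ indices $j\neq i$ such that $H_j$ is comparable with $H_i$.
\item If $H_j$ is close to $H_i$, then $i$ and $j$ are in the same class.
\end{enumerate}
Let $W_c$ be the set of points of class $c$ that lie in $W$. Then
\begin{equation}
\sum_c|W_c|\leq(\gamma(p)+O(\varepsilon))M.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{locallemma} to every class to get the numbers $\ell_i$ and $u_i$. Given an ordering of $X$, let $K$ be the set of those $i\in J$ for which $E(H_i)$ occurs, and $E(H_j)$ occurs only for hulls $H_j$ that are close to $H_i$.

The events $E(H_i)$ and $E(H_j)$ can occur together only if the two hulls are comparable. So (i), (ii) and Lemma \ref{twolemma} give
\begin{equation}
\Pr(i\in K)\geq\left(1-O\left(\frac{(sD)^2}{r}\right)\right)\Pr(E(H_i))\geq(1-O(\varepsilon))\Pr(E(H_i)).
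\end{equation}
By (\ref{weight}) it follows that $u_i\Pr(i\in K)\geq(1-O(\varepsilon))/M$.

For every ordering, (iii) shows that $K$ lies inside one class. Let $i,j\in K$ be distinct. Then $A_i\cap B_j$ is nonempty, and it has no point outside $W$ because the hulls are close. Thus the traces of the pairs of $K$ on $W$ form a set-pair system, and (\ref{local}) holds. Taking expectations, we obtain
\begin{equation}
\gamma(p)\geq\sum_{i\in J}\ell_iu_i\Pr(i\in K)\geq\frac{1-O(\varepsilon)}{M}\sum_{i\in J}\ell_i=\frac{1-O(\varepsilon)}{M}\sum_c|W_c|.
\end{equation}
\end{proof}

It remains to find a suitable set $W$ that contains almost all points. In the next lemma the two sets with the same index are allowed to share a point.

\begin{lemma}\label{rarelemma}
Let $I$ be finite, and let $T_i,S_i$ $(i\in I)$ be sets with $|T_i|=a$, $|S_i\setminus T_i|=b$ and $|T_i\cap S_i|\leq1$. Suppose that $T_i\cap S_j\neq\emptyset$ for $i\neq j$, and that each point lies in $T_i\cap S_i$ for at most two indices $i$. Put $U_i=T_i\cup S_i$ and $X=\bigcup_{i\in I}U_i$. Then there are $I'\subseteq I$ and $W\subseteq\bigcup_{i\in I'}U_i$ with the following properties.
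\begin{enumerate}[(i)]
\item If $i\in I'$, then $|U_i\cap W|\leq s$ and $T_i\cap S_i\subseteq W$.
\item Each point of $W$ lies in $U_i$ for at most $D$ indices $i\in I'$.
\item Both $|I\setminus I'|$ and $|X\setminus W|$ are $O(\varepsilon(|I|+M))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_0$ be the set of points that lie in $U_i$ for more than $d^3$ indices $i$. Since $|U_i|=d$, we have $|X_0|\leq|I|/d^2$. Let $I_0$ be the set of indices for which $T_i\cap S_i$ meets $X_0$. Then $|I_0|\leq2|I|/d^2$.

Let $I_1$ be the set of indices $i\notin I_0$ with $|U_i\setminus X_0|>s$. For each of them choose an $s$-element set $R_i$ with $T_i\cap S_i\subseteq R_i\subseteq U_i\setminus X_0$, and let $G_i$ be the pair $(T_i\setminus R_i,S_i\setminus R_i)$. Its sets have sizes $a-x$ and $b-y$ with $x+y=s$, so (\ref{weight}) gives $\Pr(E(G_i))\geq1/(2p^sM)$.

If $i\neq j$ and $R_i\cap U_j=R_j\cap U_i=\emptyset$, then $G_i$ and $G_j$ are incomparable. Each $R_i$ meets $U_j$ for at most $sd^3$ indices $j$. So if $m$ of the events $E(G_i)$ occur together, then $\binom m2\leq msd^3$, that is, $m\leq2sd^3+1$. Taking expectations and using $p\leq C/(C+1)$ and $s\geq(\ln d)^2$, we get
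\begin{equation}
|I_1|\leq2p^s(2sd^3+1)M\leq M/d^2.
\end{equation}

Let $I_2=I\setminus(I_0\cup I_1)$. Let $X_1$ be the set of points outside $X_0$ that lie in $U_i$ for more than $D$ indices $i\in I_2$. Each of these sets $U_i$ has at most $s$ points outside $X_0$, so $|X_1|\leq s|I|/D$. Let $I_3$ be the set of indices $i\in I_2$ for which $T_i\cap S_i$ meets $X_1$. Then $|I_3|\leq2s|I|/D$. Define
\begin{equation}
I'=I_2\setminus I_3,\qquad W=\Big(\bigcup_{i\in I'}U_i\Big)\setminus(X_0\cup X_1).
\end{equation}
Properties (i) and (ii) hold by construction. Property (iii) follows from $|I\setminus I'|=|I_0|+|I_1|+|I_3|$ and
\begin{equation}
|X\setminus W|\leq|X_0|+|X_1|+d|I_0|+d|I_1|+s|I_3|=O\left(\frac{s^2|I|}{D}+\frac Md\right).
\end{equation}
\end{proof}

\begin{theorem}\label{upperpair}
If $b\leq a\leq Cb$, then
\begin{equation}
n(a,b)\leq\left(\gamma\left(\frac a{a+b}\right)+O(b^{-1/7})\right)\binom{a+b}{a}.
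\end{equation}
\end{theorem}

\begin{proof}
Let $(A_i,B_i)$, $i\in I$, be a set-pair system with $|A_i|\leq a$ and $|B_i|\leq b$. After adding new points we may assume that $|A_i|=a$ and $|B_i|=b$. By (\ref{boll}) we have $|I|\leq M$. Apply Lemma \ref{rarelemma} with $T_i=A_i$ and $S_i=B_i$. All but $O(\varepsilon M)$ points of the system are in $W$.

We use Lemma \ref{countlemma} with $J=I'$ as a single class. Its conditions (i) and (iii) clearly hold. If $i\neq j$ and the hulls $H_i,H_j$ are comparable, then one of the nonempty sets $A_i\cap B_j$ and $A_j\cap B_i$ is contained in $W$. So the two pairs share a point of $W$. For a given $i$ this leaves at most $sD$ choices for $j$, and condition (ii) holds too. Therefore $|W|\leq(\gamma(p)+O(\varepsilon))M$.
\end{proof}

Let $\mathcal F$ be a maximal intersecting family and let $v\in T\in\mathcal F$. Replace $v$ in $T$ by a point not used by $\mathcal F$. The resulting set is not a member of $\mathcal F$, so it misses some $S\in\mathcal F$. Then $T\cap S=\{v\}$. Hence the following theorem gives the upper bound for $N(k)$.

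\begin{theorem}\label{uppermif}
Let $\mathcal F$ be a finite intersecting family of $k$-element sets with point set $V$. Suppose that for every $v\in V$ there are $T,S\in\mathcal F$ with $T\cap S=\{v\}$. Then
\begin{equation}
|V|\leq\left(\frac12+O(k^{-1/7})\right)\binom{2k-2}{k-1}.
\end{equation}
\end{theorem}

\begin{proof}
Let $a=k$, $b=k-1$ and $C=2$. For each $v\in V$ choose $T,S\in\mathcal F$ with $T\cap S=\{v\}$, and list both $(T,S)$ and $(S,T)$. We get sets $T_i,S_i$ $(i\in I)$ with $|I|=2|V|$. Write $T_i\cap S_i=\{v_i\}$. Let $I'$ and $W$ be given by Lemma \ref{rarelemma}.

Call $i,j\in I'$ {\it adjacent} if $U_i\cap U_j\cap W\neq\emptyset$. Each index is adjacent to at most $sD$ indices, and one of them is itself. So at most $(sD)^2$ indices are within distance $2$ of a given one.

We divide most of $I'$ into classes that separate the two indices of each point, but keep similar neighbours together. For this we use the min-hash device of Broder \cite{broder}. Take an auxiliary random ordering of $V$, and let $h(T)$ be the first element of a set $T$. Call $i\in I'$ {\it stable} if $h(T_i)\neq h(S_i)$, and every $j\in I'$ within distance $2$ of $i$ satisfies
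\begin{equation}\label{stable}
|T_j\setminus T_i|<2r~\Rightarrow~h(T_j)=h(T_i),\qquad |S_j\setminus S_i|<2r~\Rightarrow~h(S_j)=h(S_i).
\end{equation}
For $k$-element sets $T,T'$ we have $\Pr(h(T)\neq h(T'))=|T\triangle T'|/|T\cup T'|\leq2|T'\setminus T|/k$. Also $\Pr(h(T_i)=h(S_i))=1/d$. So an index fails to be stable with probability at most $1/d+8r(sD)^2/k=O(\varepsilon)$. We fix an auxiliary ordering for which the set $I''$ of stable indices satisfies $|I'\setminus I''|=O(\varepsilon|I|)$.

Divide $I''$ into classes according to the ordered pair $(h(T_i),h(S_i))$. The two indices that belong to the same point cannot be in the same class, since $h(T_i)\neq h(S_i)$. So for each class $c$ the set $V_c=\{v_i~|~i\in c\}\subseteq W$ has $|c|$ elements.

Next we turn each class $c$ into a set-pair system that covers $V_c$. Delete points of $V_c$ from the sets $T_i$ $(i\in c)$, one point from one set at a time, as long as this can be done so that every one of these sets still meets every $S_j$ $(j\in c)$. Let $T_i'$ be the final sets. Since $T_i\cap S_i=\{v_i\}$, we have $v_i\in T_i'$. Choose a minimal $J_c\subseteq c$ such that the sets $T_i'$ $(i\in J_c)$ cover $V_c$. Each of them has a point $z_i\in V_c$ that lies in none of the others. This point could not be deleted from $T_i'$, so there is an index $i^*\in c$ with $T_i'\cap S_{i^*}=\{z_i\}$. Note that $i^*$ is adjacent to $i$. Put
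\begin{equation}
A_i=T_i',\qquad B_i=S_{i^*}\setminus\{z_i\}\qquad(i\in J_c).
\end{equation}
Then $A_i\cap B_i=\emptyset$, $|A_i|\leq a$ and $|B_i|=b$. For distinct $i,j\in J_c$ the set $T_i'$ meets $S_{j^*}$ and does not contain $z_j$, so $A_i\cap B_j\neq\emptyset$. Thus $J_c$ is a set-pair system whose points include $V_c$.

We check the conditions of Lemma \ref{countlemma} for $J=\bigcup_cJ_c$ with the classes $J_c$. Only points of $W$ were deleted, so the hulls are
\begin{equation}
H_i=(T_i\setminus W,~S_{i^*}\setminus W).
\end{equation}
Condition (i) follows, because $T_i$ and $S_{i^*}$ each have at most $s$ points in $W$.

Suppose that $H_i$ and $H_j$ are comparable. Then $T_i\cap S_{j^*}$ or $T_j\cap S_{i^*}$ is contained in $W$. Both sets are nonempty, since $\mathcal F$ is intersecting. So $i$ is adjacent to $j^*$, or $j$ is adjacent to $i^*$. In either case $j$ is within distance $2$ of $i$, and $j^*$ is within distance $2$ of $i^*$. This proves (ii).

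Suppose that $H_j$ is close to $H_i$. Then the hulls are comparable, so the statement on distances applies. Moreover $|T_j\setminus T_i|$ and $|S_{j^*}\setminus S_{i^*}|$ are less than $r+s\leq2r$. As $i$ and $i^*$ are stable, (\ref{stable}) gives $h(T_j)=h(T_i)$ and $h(S_{j^*})=h(S_{i^*})$. We also have $h(S_{i^*})=h(S_i)$ and $h(S_{j^*})=h(S_j)$ by the definition of the classes. So $i$ and $j$ are in the same class, which proves (iii).

Lemma \ref{countlemma} yields $|I''|=\sum_c|V_c|\leq(\gamma(p)+O(\varepsilon))M$. Since $|I\setminus I''|=O(\varepsilon(|I|+M))$, we conclude that
\begin{equation}
2|V|=|I|\leq(\gamma(p)+O(\varepsilon))M.
\end{equation}
Here $p=k/(2k-1)$ lies in $[\frac12,\frac23]$, so $\gamma(p)=2p^2=\frac12+O(1/k)$. Finally $M=\binom{2k-1}{k}\leq2\binom{2k-2}{k-1}$, and the theorem follows.
\end{proof}

\section{The lower bound}

Both constructions start from a level of a small Boolean lattice and attach new points to its members.

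\begin{theorem}[Erd\H os, Lov\'asz \cite{el}]\label{lowermif}
For $k\geq2$
\begin{equation}
N(k)\geq2k-2+\frac12\binom{2k-2}{k-1}.
\end{equation}
\end{theorem}

\begin{proof}
Let $|Y|=2k-2$. For every unordered partition of $Y$ into two sets $R,R'$ of size $k-1$ take a new point $z$, and put $R\cup\{z\}$ and $R'\cup\{z\}$ into $\mathcal F$. Add all $k$-element subsets of $Y$. Two members meet inside $Y$ unless they come from the same partition, and then they share $z$. So $\mathcal F$ is intersecting.

Let $T$ be a $k$-element set that meets all members. Then $|Y\setminus T|\leq k-1$. If $T\subseteq Y$, then $T\in\mathcal F$. Otherwise $R=T\cap Y$ has $k-1$ elements. Since $T$ meets the member $(Y\setminus R)\cup\{z\}$, we get $T=R\cup\{z\}\in\mathcal F$. So $\mathcal F$ is maximal.
\end{proof}

\begin{theorem}[Tuza \cite{tuza}]\label{lowerpair}
For $1\leq m<a$
\begin{equation}\label{lowerineq}
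n(a,b)\geq m\binom{a+b-m}{b}+a+b-m.
\end{equation}
\end{theorem}

\begin{proof}
Let $|Y|=a+b-m$. For every $(a-m)$-element set $R\subseteq Y$ let $A_R$ consist of $R$ and $m$ new points, and let $B_R=Y\setminus R$. If $R\neq R'$, then $R$ meets $Y\setminus R'$, so these pairs form a set-pair system.
\end{proof}

Theorems \ref{uppermif} and \ref{lowermif} prove Theorem \ref{mainthm}. For Theorem \ref{pairthm} let $p=a/(a+b)$. The sequence $mp^m$ decreases once $m>a/b$, so it attains $\gamma(p)$ at some $m\leq C+1$. For this $m$
\begin{equation}
m\binom{a+b-m}{b}=\left(\gamma(p)-O(1/b)\right)\binom{a+b}{a},
\end{equation}
which matches Theorem \ref{upperpair}. A comparison of consecutive terms shows that $m\binom{a+b-m}{b}$ is largest at $m=\lceil a/(b+1)\rceil$. So the two sides of (\ref{tuzaconj}) are asymptotically equal for $b\leq a\leq Cb$.

\section{Remarks}

The {\it covering number} $\tau$ of a hypergraph is the least size of a set that meets all edges. An intersecting family of $k$-element sets with $\tau=k$ satisfies the condition of Theorem \ref{uppermif}, because $T\setminus\{v\}$ misses some member whenever $v\in T\in\mathcal F$. This includes the $3$-chromatic intersecting families studied in \cite{el}: a cover with fewer than $k$ points, together with its complement, would give a proper $2$-colouring. The family in Theorem \ref{lowermif} is $3$-chromatic, so Theorem \ref{mainthm} holds for both of these classes too.

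A hypergraph without isolated vertices is {\it $\tau$-critical} if the removal of any edge decreases $\tau$. The largest order of a uniform $\tau$-critical hypergraph was studied by Gy\'arf\'as, Lehel and Tuza \cite{glt}, and in \cite{tuza}.

\begin{theorem}
Let $C$ be fixed, $b\to\infty$ and $b\leq a\leq Cb$. The largest number of vertices of an $a$-uniform $\tau$-critical hypergraph with $\tau=b+1$ is
\begin{equation}
\left(\gamma\left(\frac a{a+b}\right)+o(1)\right)\binom{a+b}{a}.
\end{equation}
\end{theorem}

\begin{proof}
For each edge $A_i$ there is a set $B_i$ of at most $b$ vertices that meets all other edges. It misses $A_i$, since $\tau>b$. So the number of vertices is at most $n(a,b)$.

For the lower bound take the sets $A_R$ of Theorem \ref{lowerpair} as edges. Any $b+1$ points of $Y$ meet all of them. Consider a $b$-element set with $j$ points in $Y$. These $j$ points miss $\binom{a-m+b-j}{a-m}\geq b-j+1$ edges, and each of the other $b-j$ points lies in only one edge. Hence $\tau=b+1$. The set $B_R$ meets all edges except $A_R$, so the hypergraph is $\tau$-critical.
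\end{proof}

The {\it sensitivity} of a Boolean function is the largest number, over all inputs, of single bits whose change alters the value. Wegener \cite{weg} found monotone functions of sensitivity $k$ that depend on about $4^k/\sqrt k$ variables, up to a constant factor. See Wellens \cite{wel} for upper bounds on the number of relevant variables. We can now give the constant.

\begin{theorem}
The largest number of variables on which a monotone Boolean function of sensitivity at most $k$ can depend is $(1+o(1))\binom{2k-2}{k-1}$.
\end{theorem}

\begin{proof}
The minterms and the maxterms of such a function have at most $k$ variables, and every minterm meets every maxterm. The relevant variables are those that occur in a minterm. Choose a minimal collection of minterms $T_i$ that covers them, and a variable $z_i\in T_i$ that lies in no other $T_j$. The function is $0$ on $T_i\setminus\{z_i\}$, so some maxterm $S_i$ satisfies $T_i\cap S_i=\{z_i\}$. The pairs $(T_i,S_i\setminus\{z_i\})$ form a set-pair system. Hence there are at most $n(k,k-1)=(1+o(1))\binom{2k-2}{k-1}$ relevant variables.

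For the lower bound we use the monotone address function of \cite{weg}. Take a set $Y$ of $2k-2$ variables, and a further variable $z_R$ for each $(k-1)$-element set $R\subseteq Y$. If $R$ is the set of ones in $Y$, let the value be $1$ for $|R|\geq k$, $0$ for $|R|\leq k-2$, and $z_R$ for $|R|=k-1$. This function is monotone and depends on every $z_R$. At each input some $k$ variables determine the value, so the sensitivity is at most $k$.
\end{proof}

Tuza \cite{tuza} improved the bound of Theorem \ref{lowermif} to $2k-4+2\binom{2k-4}{k-2}$, which is larger by a factor $1+\Theta(1/k)$. Our error term is too large to decide whether his family is optimal.

Lemma \ref{locallemma} is valid for every $p\in[\frac12,1)$. The bound on $a/b$ was needed only to choose $W$ and to estimate the error terms, and we expect that it can be dropped.

\begin{conjecture}
If $b\to\infty$, then uniformly for all $a\geq b$
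\begin{equation}
n(a,b)=(1+o(1))\,\gamma\left(\frac a{a+b}\right)\binom{a+b}{a}.
\end{equation}
\end{conjecture}

\end{document}
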